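\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Prob}{\operatorname{P}}
\newcommand{\Leb}{\mathscr L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\rx}{{\boldsymbol{\mathsf x}}}
\newcommand{\sx}{\mathsf x}
\newcommand{\rd}{\mathsf d}
\newcommand{\iu}{\mathrm i}
\newcommand{\tp}{^{\mathsf T}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}{Definition}
\newtheorem{exa}{Example}

\begin{document}
\title{Lossless Linear Analog Compression\\ Below the Hausdorff Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many noiseless linear measurements are needed to recover a random vector $\rx\in\R^m$ of arbitrary distribution when the measurement matrix may be chosen freely. Let $\rd$ be the dimension of the Alberti--Marchese decomposability bundle at $\rx$. It never exceeds the Hausdorff dimension of the source, and it can vanish when the latter equals $m$. We show that, after a generic and arbitrarily small $C^1$ change of coordinates, $n>\rd$ measurements suffice for exact recovery, whereas every matrix with $n<\rd$ rows fails. Moreover, lossless encoders are dense among $C^1$ maps into $\R^n$ if and only if $n>\rd$ almost surely. For every memoryless source, a generic scalar change of coordinates makes the Wu--Verd\'u linear compression rate equal to the mass of the absolutely continuous part. In particular, information dimension is not the optimal rate in general. Finally, we prove that in fixed coordinates no dimension formula exists: the optimal rate is not a Borel function of the source distribution, and every pair of Borel upper and lower bounds on it is trivial for some source.
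\end{abstract}

\section{Introduction}

In compressed sensing \cite{do06,crt06}, a vector $x\in\R^m$ with few non-zero entries is reconstructed from $n<m$ linear measurements $Ax$. Wu and Verd\'u \cite{wv10} replaced sparsity by a probability distribution and asked for the least number of measurements that allows exact recovery with high probability. For memoryless sources with a discrete-continuous mixture distribution, they found the optimal ratio $n/m$ to be the R\'enyi information dimension. For sources with a singular continuous part they obtained upper bounds.

Alberti, B\"olcskei, De Lellis, Koliander, and Riegler \cite{abdkr16,abdkr19} considered fixed $m$ and arbitrary distributions. They showed that Lebesgue almost all (a.a.) matrices allow zero-error recovery once $n$ exceeds the lower modified Minkowski dimension of a set of probability one. Bara\'nski, Gutman, and \'Spiewak lowered this threshold to Hausdorff dimension \cite{bgs20} and showed that a.a.\ matrices fail below it \cite{bgs23}. Tasso \cite{ta25} proved that a.a.\ projections succeed whenever a.a.\ projected distributions are singular. Randomly drawn matrices are thus well understood. Much less is known about the \emph{best} matrix. It was observed in \cite{abdkr16} that a $2$-rectifiable random vector may be recoverable from one measurement, and a converse for all matrices was obtained there under an analyticity assumption.

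\emph{Contributions.} We study the best matrix for arbitrary sources. A \emph{decoder} is a Borel map $g\colon\R^n\to\R^m$. An encoder $f\colon\R^m\to\R^n$ is \emph{lossless} if $g(f(\rx))=\rx$ almost surely (a.s.) for some decoder. Set
\[
e_n(\rx)=\inf_{A\in\R^{n\times m}}\ \inf_g\ \Prob[g(A\rx)\neq\rx].
\]
Property P2 in \cite{abdkr16} is the statement $e_n(\rx)<1$. For i.i.d.\ entries with distribution $\mu$ and $\varepsilon\in(0,1)$, the rate $R^*(\mu,\varepsilon)$ of \cite{wv10} is the infimum of all $R>0$ such that $\lfloor Rm\rfloor$ measurements achieve error probability at most $\varepsilon$ for all large $m$.

The dimensions mentioned above are invariant under bi-Lipschitz $C^1$ changes of coordinates $\Phi$. The quantity $e_n$ is not, and our main result identifies its value for generic $\Phi$, in the sense of Baire category. Let $\rd$ be the dimension of the decomposability bundle \cite{am16} at $\rx$. Theorems \ref{th:ach} and \ref{th:conv} give, for every random vector, generic $\Phi$, and all $n\le m$,
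\begin{equation}\label{eq:main}
\Prob[\rd>n]\ \le\ e_n(\Phi(\rx))\ \le\ \Prob[\rd\ge n].
\end{equation}
This determines the required number of measurements to within one. The boundary case is settled when the encoder is perturbed instead of the source: every $C^1$ encoder is a limit of lossless ones if and only if $\rd<n$ a.s.\ (Corollary \ref{cor:iff}).

For memoryless sources, it suffices to apply the same scalar map to every entry. The rate then becomes the mass of the absolutely continuous part of $\mu$, whatever the dimension of the singular part (Theorem \ref{th:iid}). Example \ref{ex:gaps} gives an explicit source of information dimension one for which a single measurement suffices at every block length.

One might hope that some other notion of dimension gives the rate without a change of coordinates. We show that none does. If $L\le R^*\le U$, where $L$ and $U$ are Borel functions of $\mu$, then $L\le0$ and $U\ge1$ for some source (Corollary \ref{cor:borel}). As in \cite{abdkr16}, our decoders are only required to be measurable, and we make no claim of stability under noise.

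The achievability proof writes a faint watermark into the measurements at each of many scales, much as in dither modulation \cite{cw01}. In directions orthogonal to the bundle this can be done without the derivatives adding up. Bate \cite{ba20} shrinks images of unrectifiable sets by Lipschitz perturbations that are small in the uniform norm; see also \cite{tak26}. Our perturbations must be small in $C^1$. A related instance of $C^1$ flexibility is Moreira's theorem on intersections of Cantor sets \cite{mo11}. The converse rests on a theorem of De Philippis and Rindler \cite{dr16}.

\emph{Notation.} Random quantities are set in sans-serif type. We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, $\Leb^n$ for Lebesgue measure, $f_\#\mu$ for an image measure, and $\mu|_E$ for a restriction. Unless a measure is specified, ``null'', ``singular'', and ``absolutely continuous'' refer to Lebesgue measure. $\cC(m,n)$ is the Banach space of $C^1$ maps $f\colon\R^m\to\R^n$ with
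\[
\|f\|=|f(0)|+\sup_x|Df(x)|<\infty .
\]
It contains all linear maps. The open ball $\cD(m)\subseteq\cC(m,m)$ of radius $1/2$ around the identity consists of bi-Lipschitz $C^1$ diffeomorphisms. A property is \emph{generic} in one of these spaces if it holds on a dense $G_\delta$ set. In particular, a generic property in $\cD(m)$ holds for maps arbitrarily close to the identity. \emph{Cutoffs} for disjoint compact sets $K_1,\dots,K_J$ are functions $\chi_j\in C^1_c$ that equal one near $K_j$ and zero near the other sets.

\section{Achievability}

The relevant measure of complexity counts the directions in which the source can be spread along curves. We define it through vector fields.

\begin{dfn}[Decomposability bundle]\label{df:V}
Let $\mu$ be a finite Borel measure on $\R^m$. A field $\tau\in L^1(\mu;\R^m)$ is \emph{tangent} if $\tau\mu$ is the $\mu$-absolutely continuous part of a finite vector measure whose distributional divergence is a finite measure. The \emph{decomposability bundle} $x\mapsto V(\mu,x)$ is the smallest Borel field of subspaces, up to $\mu$-null sets, that contains each tangent field $\mu$-almost everywhere (a.e.).
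\end{dfn}

It is the span of any countable family of tangent fields that maximizes the integral of the dimension of the span. By \cite[Sec.~6]{am16}, it agrees with the bundle defined there through decompositions into curves. We use the following theorem \cite[Cor.~1.12]{dr16}:
\begin{equation}\label{eq:DR}
\mu|_{\{x\,:\,V(\mu,x)=\R^m\}}\ll\Leb^m .
\end{equation}
When $\mu$ is the distribution of $\rx$, we write $V(x)=V(\mu,x)$, let $P_x$ be the orthogonal projection onto $V(x)$, and set
\[
\rd=\dim V(\rx).
\]

\begin{thm}\label{th:ach}
Let $\rx\in\R^m$ have arbitrary distribution.
\begin{enumerate}
\item[(i)] For generic $f\in\cC(m,n)$, some decoder recovers $\rx$ from $f(\rx)$ a.s.\ on the event $\{\rd<n\}$.
\item[(ii)] Let $A\in\R^{n\times m}$ have rank $n$. For generic $\Phi\in\cD(m)$, some decoder recovers $\Phi(\rx)$ from $A\Phi(\rx)$ a.s.\ on $\{\rd<n\}$.
\end{enumerate}
\end{thm}

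If $\mu$ vanishes on all sets of Hausdorff dimension less than some $s>n$, then $A\rx$ is absolutely continuous for a.a.\ $A$. The main step in the proof is that a small $C^1$ perturbation nevertheless makes the measurements singular. It is carried out in Appendix \ref{app:sing}.

\begin{prp}\label{pr:sing}
Let $\nu$ be the restriction of $\mu$ to $\{\dim V<n\}$. Then $f_\#\nu$ is singular for generic $f\in\cC(m,n)$.
\end{prp}

The bundle enters through the following dual description. Statements of this kind go back to \cite{bcj05,am16}; we include the proof.

\begin{lem}\label{le:dual}
Let $\mu$ be a finite Borel measure on $\R^m$ and $v$ a bounded Borel vector field.
\begin{enumerate}
\item[(i)] If $|v|\le1$ and $v\perp V(\mu,\cdot)$ $\mu$-a.e., there are $\psi_k\in C^1_c$ with $\psi_k\to0$ uniformly, $|\nabla\psi_k|\le1$, and $\nabla\psi_k\to v$ in $L^2(\mu)$.
\item[(ii)] If $\psi_k\in C^1$ have uniformly bounded gradients, $\psi_k\to0$ uniformly, and $\nabla\psi_k\to v$ in $L^2(\mu|_E)$, then $v\perp V(\mu,\cdot)$ $\mu$-a.e.\ on $E$.
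\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $\delta>0$ and consider the convex set of gradients of all $\psi\in C_c^1$ with $|\psi|\le\delta$ and $|\nabla\psi|\le1$. If $v$ is not in its $L^2(\mu)$-closure, there is a $\tau\in L^2(\mu;\R^m)$ with
\[
s:=\sup_\psi\int\tau\cdot\nabla\psi\,d\mu<\int\tau\cdot v\,d\mu .
\]
Embed $C_c^1$ into $C_0(\R^m)\times C_0(\R^m;\R^m)$, with the maximum norm, by $\psi\mapsto(\psi/\delta,\nabla\psi)$. The Hahn--Banach and Riesz theorems give finite measures $\alpha,\beta$ with $|\beta|(\R^m)\le s$ and
\[
\int\tau\cdot\nabla\psi\,d\mu=\int\psi\,d\alpha+\int\nabla\psi\cdot d\beta
\]
for all $\psi\in C_c^1$. Thus $\tau\mu-\beta$ has divergence $-\alpha$, so $\tau-b$ is tangent, where $b\mu$ is the $\mu$-absolutely continuous part of $\beta$. Hence $\int\tau\cdot v\,d\mu=\int b\cdot v\,d\mu\le s$, a contradiction.

(ii) Let $\tau$ be tangent, with vector measure $T$. Integration by parts gives $\int\chi\nabla\psi_k\cdot dT\to0$ for $\chi\in C_c^1$, and by density for all $\chi\in L^1(|T|)$. Let $\chi$ be the indicator of a Borel set $B\subseteq E$ that avoids a $\mu$-null set carrying $T-\tau\mu$. We obtain $\int_Bv\cdot\tau\,d\mu=0$, so $v\cdot\tau=0$ a.e.\ on $E$.
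\end{proof}

To pass from approximate to exact recovery, define, for a finite measure $\nu$,
\[
\Delta_\nu(f)=\inf_g\int\min\{1,|g(f(x))-x|\}\,d\nu(x).
\]

\begin{lem}\label{le:Delta}
$\Delta_\nu$ is upper semicontinuous on $\cC(m,n)$. It vanishes at $f$ if and only if some decoder satisfies $g(f(x))=x$ $\nu$-a.e. In particular, these $f$ form a $G_\delta$ set.
\end{lem}

\begin{proof}
By Lusin's theorem for $f_\#\nu$, the infimum may be taken over continuous $g$, for which the integral is continuous in $f$. If $\Delta_\nu(f)=0$, choose $g_k$ with $g_k(f(x))\to x$ $\nu$-a.e., and put $g=\lim g_k$ where the limit exists and $g=0$ elsewhere. The other implication is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ach}]
(i) Let $\nu$ be as in Proposition \ref{pr:sing}. By Lemma \ref{le:Delta} and Baire's theorem, it suffices to show that $\{\Delta_\nu\le2\kappa\}$ is dense for every $\kappa>0$. Start from an $f$ with $f_\#\nu$ singular. Choose disjoint compact sets $K_1,\dots,K_J$ of diameter at most $\kappa$ that carry all but $\kappa$ of the mass of $\nu$ and whose images $f(K_j)$ are null. With cutoffs $\chi_j$ and $t_j\in\R^n$, put $f_t=f+\sum_jt_j\chi_j$.

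For $x\in K_i$ and $j\ne i$, we have $f_t(x)\in f_t(K_j)$ only if $t_i-t_j\in f(K_j)-f(x)$. This holds for a null set of $t$. By Fubini's theorem there are arbitrarily small $t$ such that, for every $i$ and $\nu$-a.e.\ $x\in K_i$, the point $f_t(x)$ lies in no $f_t(K_j)$ with $j\ne i$. The decoder can then identify $i$ and output a fixed point of $K_i$. Hence $\Delta_\nu(f_t)\le2\kappa$.

(ii) The map $\Phi\mapsto A\Phi$ is a continuous linear surjection of $\cC(m,m)$ onto $\cC(m,n)$, hence open. Preimages of dense $G_\delta$ sets are therefore dense $G_\delta$ sets, and (i) applies.
\end{proof}

We now specialize to memoryless sources. To keep the entries i.i.d., we allow only changes of coordinates of the form $\varphi(x)=(\varphi(x_1),\dots,\varphi(x_m))$ with $\varphi\in\cD(1)$.

\begin{dfn}
Let $1\le n\le m$, and let $A_I$ denote the columns of $A\in\R^{n\times m}$ indexed by $I$. We call $A$ \emph{admissible} if $\det(A_I,A\sigma)\ne0$ for every $I$ with $n-1$ elements and every non-zero $\sigma\in\{-1,0,1\}^m$ that vanishes on $I$.
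\end{dfn}

These determinants are non-zero polynomials, so a.a.\ matrices are admissible. For $n=1$ one can take $A=(1\ 2\ 4\ \dots\ 2^{m-1})$.

\begin{thm}\label{th:iid}
Let $\mu$ be a probability measure on $\R$ whose absolutely continuous part has mass $\rho$. Let $\rx$ have distribution $\mu^{\otimes m}$, and let $\mathsf b$ be binomial with parameters $(m,\rho)$. If $A\in\R^{n\times m}$ is admissible, then, for generic $\varphi\in\cD(1)$, the vector $\varphi(\rx)$ can be recovered from $A\varphi(\rx)$ with error probability at most $\Prob[\mathsf b\ge n]$. Moreover, for generic $\varphi$,
\[
R^*(\varphi_\#\mu,\varepsilon)=\rho\qquad\text{for all }\varepsilon\in(0,1).
\]
\end{thm}

The proof is in Appendix \ref{app:iid}, where we also recall that $R^*\ge\rho$ for every source. Hence $\rho$ is the largest lower bound on $R^*$ that is invariant under bi-Lipschitz $C^1$ changes of coordinates.

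\section{Converse}

The example in \cite{abdkr16} shows that a converse for all matrices can fail even for rectifiable sources. It is possible because the measurements may be degenerate along the tangent planes. We show that in generic coordinates no matrix is degenerate in this way.

\begin{thm}\label{th:conv}
Let $\rx\in\R^m$ have arbitrary distribution. For generic $\Phi\in\cD(m)$, the following holds simultaneously for all $n$, all $A\in\R^{n\times m}$, and all decoders $g$:
\[
g(A\Phi(\rx))\ne\Phi(\rx)\quad\text{a.s.\ on }\{\rd>n\}.
\]
\end{thm}

The first ingredient is a known consequence of \eqref{eq:DR}; see \cite{dmr17}. It has a short proof from Lemma \ref{le:dual}.

\begin{prp}\label{pr:ac}
Let $F\in\cC(m,k)$, and suppose that $DF(x)V(x)=\R^k$ for $\mu$-a.e.\ $x$ in a Borel set $E$. Then $F_\#(\mu|_E)\ll\Leb^k$.
\end{prp}

\begin{proof}
Otherwise we can shrink $E$ so that $\sigma=F_\#(\mu|_E)$ is non-zero and singular. By \eqref{eq:DR}, there is a Borel field $v$ of unit vectors orthogonal to $V(\sigma,\cdot)$ $\sigma$-a.e. Take $\psi_l$ from Lemma \ref{le:dual}(i) for $\sigma$ and $v$, and apply Lemma \ref{le:dual}(ii) to $\psi_l\circ F$. This gives $DF(x)\tp v(F(x))\perp V(x)$ a.e.\ on $E$, contradicting $DF(x)V(x)=\R^k$.
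\end{proof}

Taking coordinate projections for $F$, we see that $\mu$ has no atoms in $\{\dim V\ge1\}$, and that $\rd\le\dim_{\mathrm H}U$ a.s.\ for every Borel set $U$ of probability one. We also see that $\rd=0$ a.s.\ if every entry of $\rx$ has a singular distribution.

\begin{lem}\label{le:gp}
Let $1\le n\le k$ and $S=\{\dim V\ge n\}$. For generic $F\in\cC(m,k)$, every $A\in\R^{n\times k}$ of rank $n$ satisfies $A\,DF(x)V(x)=\R^n$ for $\mu$-a.e.\ $x\in S$.
\end{lem}

\begin{proof}
It suffices to consider $A$ with orthonormal rows. Let $N=nk+1$. Given $x_1,\dots,x_N\in S$, call $(M_1,\dots,M_N)\in(\R^{k\times m})^N$ \emph{bad} if some such $A$ has $AM_iV(x_i)\ne\R^n$ for all $i$. The bad set is closed, by compactness. For fixed $A$, each $M_i$ is confined to a proper algebraic subset. The bad set is therefore the projection of a semialgebraic set of dimension at most $nk+N(km-1)<Nkm$, and so it is null.

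Fix disjoint closed balls $B_1,\dots,B_N$ with rational centers and radii, and cutoffs $\chi_i$. Let $\beta(F)$ be the $\mu^{\otimes N}$-measure of the tuples in $\prod_i(B_i\cap S)$ for which $(DF(x_i))_i$ is bad. By Fatou's lemma, $\beta$ is upper semicontinuous. By Fubini's theorem, it vanishes at $x\mapsto F(x)+\sum_i\chi_i(x)G_ix$ for a.a.\ matrices $G_1,\dots,G_N$. Hence a generic $F$ has $\beta(F)=0$ for every choice of balls. As $\mu|_S$ has no atoms, $(DF(x_i))_i$ is then bad only on a $\mu^{\otimes N}$-null subset of $S^N$. If some $A$ violated the conclusion on a set $E\subseteq S$ of positive measure, this subset would contain $E^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conv}]
Take $\Phi$ as in Lemma \ref{le:gp} with $k=m$, for all $n\le m$. We may assume that $n<m$ and, after enlarging the row space, that $A$ has rank $n$. Put $f=A\Phi$. For a.e.\ $x$ with $\dim V(x)>n$, the restriction of $Df(x)$ to $V(x)$ is onto $\R^n$ and has a non-trivial kernel. So $x$ lies in one of the sets $E_i$ on which the differential of $F_i(x)=(f(x),x_i)$ maps $V(x)$ onto $\R^{n+1}$. If decoding succeeds at $x$, then $F_i(x)$ lies on the graph of the $i$-th component of $\Phi^{-1}\circ g$. This graph is null. By Proposition \ref{pr:ac}, decoding fails a.e.\ on $E_i$.
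\end{proof}

This completes the proof of \eqref{eq:main}. For encoders in $\cC(m,n)$ we obtain a necessary and sufficient condition.

\begin{cor}\label{cor:iff}
For $\rx\in\R^m$ of arbitrary distribution and $n\ge1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\rd<n$ a.s.;
\item[(ii)] a generic $f\in\cC(m,n)$ is lossless;
\item[(iii)] lossless encoders are dense in $\cC(m,n)$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{th:ach} shows that (i) implies (ii), and (ii) is equivalent to (iii) by Lemma \ref{le:Delta}. Suppose that (ii) holds and (i) fails. Choose disjoint compact sets $K_1,K_2\subseteq\{\dim V\ge n\}$ of positive measure, with cutoffs $\chi_1,\chi_2$. By Baire's theorem there is an $f$ that satisfies Lemma \ref{le:gp} with $k=n$ and for which $f+t\chi_1$ is lossless for all $t\in\mathbb Q^n$. By Proposition \ref{pr:ac}, $f_\#(\mu|_{K_i})$ has a density $p_i$. Losslessness gives
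\[
\int\min\{p_1(y-t),p_2(y)\}\,dy=0
\]
for rational $t$, and by continuity for all $t$. This contradicts $\iint p_1(y-t)p_2(y)\,dy\,dt=\mu(K_1)\mu(K_2)>0$.
\end{proof}

We close this section by showing that \eqref{eq:main} has no analogue in fixed coordinates. A \emph{tree} is a set of finite sequences of natural numbers that is closed under taking prefixes. Trees form a compact metrizable space in the product topology. The trees with an infinite branch form a subset that is not Borel \cite[Thm.~27.1]{ke95}. We give probability measures the topology of weak convergence.

\begin{thm}\label{th:tree}
There is a continuous map $T\mapsto\mu_T$ from trees to probability measures on $\R$ such that, for every $m$ and for $\rx$ with distribution $\mu_T^{\otimes m}$, the following holds.
\begin{enumerate}
\item[(i)] If $T$ has an infinite branch, some $A\in\R^{1\times m}$ is lossless.
\item[(ii)] Otherwise, $e_n(\rx)=1$ for all $n<m$.
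\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app:tree}. It follows that, for $1\le n<m$, the distributions on $\R^m$ with Property P2 do not form a Borel set. For rates we can say more.

\begin{cor}\label{cor:borel}
Let $\varepsilon\in(0,1)$, and let $L$ and $U$ be Borel functions with $L(\mu)\le R^*(\mu,\varepsilon)\le U(\mu)$ for all $\mu$. Then some $\mu$ has both $L(\mu)\le0$ and $U(\mu)\ge1$.
\end{cor}

\begin{proof}
The rate of $\mu_T$ is zero if $T$ has an infinite branch, and one otherwise. If the conclusion failed, the trees with an infinite branch would form the Borel set $\{T:U(\mu_T)<1\}$.
\end{proof}

The corollary applies to lower and upper information dimension, and to every other quantity obtained from probabilities of intervals by countably many Borel operations and limits.

\section{Examples}

\begin{exa}[Dimension one and rate zero]\label{ex:gaps}
Let $\sx\in[0,1)$ have independent fair binary digits, except that for each $k\geq1$ the $3(k-1)!$ digits following position $k!$ are zero. These positions have density zero, so the information and Hausdorff dimensions of the source equal one. For i.i.d.\ copies $\sx_1,\dots,\sx_m$, take the single linear measurement
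\[
\mathsf y=\sum_{k\ge1}2^{-M_k}\sx_{j(k)},\qquad M_k=1!+\dots+k!,
\]
where $j(k)\equiv k$ modulo $m$. Each $2^{k!}\sx_j$ exceeds an integer by at most $2^{-3(k-1)!}$, and $M_{k-1}\le2(k-1)!$. So the first $k-1$ terms of $2^{M_k}\mathsf y$ sum to an integer plus at most $2^{-(k-1)!}$. The terms after the $k$-th sum to at most $2^{1-(k+1)!}$. Hence the fractional part of $2^{M_k}\mathsf y$ tends to $\sx_j$ along $k\equiv j$, and $R^*=0$. Related constructions of full-dimensional sets avoiding prescribed linear relations appear in \cite{ke08,ma17}.
\end{exa}

\begin{exa}[Rectifiable sources]
If $\rx$ is $s$-rectifiable in the sense of \cite{abdkr16}, then $V$ is the approximate tangent space \cite[Prop.~2.9]{am16}, so $\rd=s$. By \eqref{eq:main}, in generic coordinates $n>s$ measurements suffice, and every matrix with $n<s$ rows has error probability one. The strong converse of \cite{abdkr16} therefore holds generically without analyticity.
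\end{exa}

\begin{exa}[The Cantor source]
Let $\mu$ be the middle-third Cantor distribution and $s=\log2/\log3$. The measure $\mu^{\otimes m}$ is self-similar with homothetic maps. By dimension conservation for such measures \cite{fu08,fj14}, its conditional measures on the fibers of any linear map into $\R^n$ are a.s.\ exact dimensional, of dimension at least $sm-n$. For $n<sm$ they have no atoms. Together with the achievability theorem of \cite{abdkr16}, this gives $R^*(\mu,\varepsilon)=s$. By Theorem \ref{th:iid}, however, there are maps $\varphi$ arbitrarily $C^1$-close to the identity for which $\sum_j2^{j-1}\varphi(\sx_j)$ determines $\sx_1,\dots,\sx_m$ a.s., for every $m$.
\end{exa}

\appendices

\section{Proof of Proposition \ref{pr:sing}}\label{app:sing}

Let $\mu$ be a probability measure on $\R^m$. We first need an approximate form of Alberti's Lusin theorem for gradients \cite{al91}.

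\begin{lem}\label{le:lusin}
Let $\delta,\kappa,\eta\in(0,1)$, and let $M$ be a Borel field of $n\times m$ matrices with $|M|\le\delta\kappa/(5m)$. There is a $\psi\in C_c^1(\R^m;\R^n)$ with $|\psi|\le\delta$, $|D\psi|\le\delta$, and $\mu(|D\psi-M|\ge\eta)\le\kappa$.
\end{lem}

\begin{proof}
Choose $\tilde M\in C^1_c$ obeying the same bound as $M$, with $\mu(|\tilde M-M|\ge\eta/2)\le\kappa/2$. Let $s$ be a $1$-periodic $C^1$ function with $|s'|\le4m/\kappa$ and with $s'=1$ outside an interval of length $\kappa/(2m)$ in each period. Put
\[
\psi(x)=\xi^{-1}\tilde M(x)\big(s(\xi x_i+t)\big)_{i=1}^m .
\]
Then $D\psi=\tilde M\operatorname{diag}(s'(\xi x_i+t))+O(1/\xi)$, uniformly in $x$ and $t$. Take $\xi$ large. Averaging over $t\in[0,1]$ yields a $t$ for which the diagonal matrix is the identity outside a set of measure at most $\kappa/2$.
\end{proof}

The next lemma constructs the watermark. Proposition \ref{pr:sing} uses only $r=1$; the general case is needed for Theorem \ref{th:iid}.

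\begin{lem}\label{le:dither}
For $r\in\N$ and $\delta,\kappa\in(0,1)$, there is an $\eta=\eta(r,\delta,\kappa)\in(0,1)$ with the following property. Let $R\ge1$. For $j=1,\dots,r$, let $h_j\in C^1(\R^m)$ with $|\nabla h_j|\le1$, let $U_j$ be open, and let $E_j\subseteq U_j$ be a Borel set on which $|P_x\nabla h_j(x)|<\eta$ $\mu$-a.e. Then there are $w_j\in C_c^1(U_j)$ with $|w_j|\le\delta$ and $|\nabla w_j|\le5\delta$, and an open set $Z\subseteq\R$ with $\Leb^1(Z\cap[-R,R])\le\kappa R$, such that
\begin{equation}\label{eq:hit}
\sum_{j=1}^r(h_j+w_j)(x_j)\in Z
\end{equation}
on $\prod_jE_j$ outside a set of $\mu^{\otimes r}$-measure at most $\kappa$.
\end{lem}

\begin{proof}
The number
\[
\gamma=\frac1{2\pi}\int_0^{2\pi}e^{\iu(\phi-\delta\sin\phi)}\,d\phi
\]
is real by symmetry. The inequality $\cos(\phi-a)\ge\cos\phi+a\sin\phi-a^2/2$ shows that $\gamma\ge\delta/4$. Put
\[
b=\gamma^r,\qquad N=\lceil48/(\kappa b^2)\rceil,\qquad\eta=2^{-N}/3 .
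\]

\emph{Choice of scales.} We treat all $j$ simultaneously and suppress this index. Let $U^0=U$, $\xi_0=1$, and $\kappa'=\kappa/(4rN)$. For $k=1,\dots,N$, make the following choices in order.
\begin{enumerate}
\item Choose $\chi_k\in C_c^1(U^{k-1})$ with $0\le\chi_k\le1$ and $\mu(U^{k-1}\cap\{\chi_k\ne1\})\le\kappa'$.
\item Choose $\xi_k\ge16r\xi_{k-1}/b$, the same for all $j$, with $|\nabla\chi_k|\le\eta\xi_k$.
\item Apply Lemma \ref{le:dual}(i) to $\nabla h-P_x\nabla h$. This gives $\psi_k\in C^1_c$ with $|\psi_k|\le b/(8r\xi_k)$ and $|\nabla\psi_k|\le1$ such that the open set $O_k=\{|\nabla h-\nabla\psi_k|<2\eta\}$ satisfies $\mu(E\setminus O_k)\le\kappa'$.
\item Put $U^k=U^{k-1}\cap O_k$.
\end{enumerate}
Let $E'$ be the part of $E$ on which all $\chi_k$ equal one. Then $\mu(E\setminus E')\le2N\kappa'=\kappa/(2r)$.

\emph{The perturbation.} Draw phases $\theta_k$ uniformly from $[0,2\pi)$, independently over $k$ and $j$. Set $w^0=0$ and
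\begin{align*}
\phi_k&=\xi_k(h+w^{k-1}-\psi_k)+\theta_k,\\
w^k&=w^{k-1}-\delta\xi_k^{-1}\chi_k\sin\phi_k .
\end{align*}
Let $w=w^N$. Then $w\in C_c^1(U)$, $|w|\le\delta$, and
\[
|\nabla w^k|\le2|\nabla w^{k-1}|+\delta\big(|\nabla h-\nabla\psi_k|+\eta\big).
\]
By induction, $|\nabla w^k|\le3\delta\eta(2^k-1)\le\delta$ on $U^k$. At a point of $U^{k-1}\setminus U^k$ we get $|\nabla w^k|\le5\delta$, and all later increments vanish near this point. Thus $|\nabla w|\le5\delta$ everywhere, for all values of the phases.

\emph{The test.} Restoring the index $j$, define
\[
F(y)=\frac1N\sum_{k=1}^N\cos\Big(\xi_ky+\sum_j\theta_{k,j}\Big),\quad Z=\{F>b/2\}.
\]
For fixed $y$, the summands are independent with mean zero. By Chebyshev's inequality, $y\in Z$ with probability at most $4/(Nb^2)$.

On $E'$, the phase $\xi_k(h+w)+\theta_k$ differs from $\phi_k-\delta\sin\phi_k$ by
\[
|\xi_k\psi_k+\xi_k(w-w^k)|\le\frac b{8r}+\sum_{l>k}\frac{\xi_k}{\xi_l}\le\frac b{4r}.
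\]
Fix $x_j\in E_j'$, and let $y$ be the sum in \eqref{eq:hit}. Each $\phi_{k,j}(x_j)$ is $\theta_{k,j}$ plus a function of earlier phases, so these variables are independent and uniform modulo $2\pi$. Hence $F(y)$ is within $b/4$ of the average of $N$ independent variables in $[-1,1]$ with mean $\gamma^r=b$. Therefore \eqref{eq:hit} fails with probability at most $16/(Nb^2)$.

Add $R^{-1}\Leb^1(Z\cap[-R,R])$ to the measure of the set in $\prod_jE_j'$ where \eqref{eq:hit} fails. The expectation of this sum is at most $24/(Nb^2)\le\kappa/2$, so some choice of phases has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:sing}]
Let $\Sigma_\kappa$ be the set of $f$ for which some open $Z\subseteq\R^n$ has $\Leb^n(Z)<\kappa$ and $\nu(f\notin Z)<\kappa$. It is open by Fatou's lemma. If $f\in\Sigma_{2^{-l}}$ for all $l$, then $f_\#\nu$ is singular by the Borel--Cantelli lemma. It remains to prove that these sets are dense. By scaling, it suffices to approximate a given $f$ with $|Df|\le1/2$ by elements of $\Sigma_{5\kappa}$, for each $\kappa\in(0,1)$.

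Fix $\delta\in(0,1/2)$ and $R\ge1$ with $\mu(|f|\ge R-1)\le\kappa$. Let $u_1,\dots,u_J$ be a $\delta\kappa/(5m)$-net in the unit sphere of $\R^n$. Put $\kappa_0=\kappa/(J(2R)^n)$ and $\eta=\eta(1,\delta,\kappa_0)$.

If $\dim V(x)<n$, some unit vector is orthogonal to $Df(x)V(x)$. So there is a least index $j=j(x)$ with $|u_j\tp Df(x)P_x|\le\delta\kappa/(5m)$. Apply Lemma \ref{le:lusin} to the field that equals $-u_ju_j\tp Df(x)P_x$ at these points and zero elsewhere. Then $f_1=f+\psi$ satisfies
\begin{equation}\label{eq:orth}
|u_{j(x)}\tp Df_1(x)P_x|<\eta
\end{equation}
outside a set of $\nu$-measure at most $\kappa$. Choose compact sets $E_j\subseteq\{x:j(x)=j\}$ on which \eqref{eq:orth} holds and which together carry all but $2\kappa$ of the mass of $\nu$. Choose disjoint open neighborhoods $U_j$ of them.

For each $j$, apply Lemma \ref{le:dither} to $h=u_j\cdot f_1$ with parameters $(1,\delta,\kappa_0)$, obtaining $w_j$ and $Z_j$. The map $f_2=f_1+\sum_jw_ju_j$ satisfies $|f_2-f|\le2\delta$ and $\|f_2-f\|\le8\delta$. The open set
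\[
Z=\bigcup_j\{y:|y|<R,\ u_j\cdot y\in Z_j\}
\]
has measure at most $J\kappa_0(2R)^n=\kappa$, and $\nu(f_2\notin Z)\le3\kappa+J\kappa_0\le4\kappa$. Hence $f_2\in\Sigma_{5\kappa}$.
\end{proof}

\section{Proof of Theorem \ref{th:iid}}\label{app:iid}

Let $S\subseteq\R$ be a Borel null set carrying the singular part of $\mu$. By \eqref{eq:DR}, $V(\mu,x)=\{0\}$ for $\mu$-a.e.\ $x\in S$.

\emph{Singularity.} Fix non-zero numbers $c_1,\dots,c_r$. We claim that, for generic $\varphi$, the image of $(\mu|_S)^{\otimes r}$ under $x\mapsto\sum_jc_j\varphi(x_j)$ is singular. We may assume $|c_j|\le1/2$. Entries that are atoms of $\mu$ contribute one of countably many constants. By considering all subfamilies of the $c_j$, we may therefore replace $S$ by the set $S'$ obtained by removing the atoms. Almost every point of $(S')^r$ has distinct entries, and so lies in a product of disjoint open intervals $U_j$ with rational endpoints. It suffices to treat one such product.

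Apply Lemma \ref{le:dither} with $h_j=c_j\varphi$ and $E_j=S'\cap U_j$, and replace $\varphi$ by $\varphi+\sum_jw_j/c_j$. On the product, the new sum is the one in \eqref{eq:hit}. It stays in an interval $(-R,R)$ independent of $\delta$ and $\kappa$. Outside a set of measure $\kappa$, it thus lies in an open set of length at most $\kappa R$. Since $\delta$ and $\kappa$ are arbitrary, the claim follows from Baire's theorem as in the proof of Proposition \ref{pr:sing}.

\emph{Decoding.} For $I$ with $n-1$ elements, let $u_I(y)=\det(A_I,y)$. By admissibility, $u_I(Ax)$ involves exactly the entries $x_j$ with $j\notin I$. So for a dense set of $\varphi$ there are Borel null sets $Z_I$ such that $u_I(A\varphi(x))\in Z_I$ for a.e.\ $x$ whose entries outside $I$ lie in $S$. Fix such a $\varphi$. Let $\nu$ be the restriction of $\mu^{\otimes m}$ to the vectors with fewer than $n$ entries outside $S$. Its mass is $\Prob[\mathsf b<n]$.

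Choose disjoint compact sets $K_1,\dots,K_J\subseteq\R$ of diameter at most $\kappa$ and total mass at least $1-\kappa$. With cutoffs $\chi_i$ and small $t\in\R^J$, put $\varphi_t=\varphi+\sum_it_i\chi_i\in\cD(1)$. For $\ell\in\{1,\dots,J\}^m$, let $t_\ell=(t_{\ell_1},\dots,t_{\ell_m})$. If $x\in\prod_jK_{\ell_j}$, the measurement is
\[
y=A\varphi_t(x)=A\varphi(x)+At_\ell .
\]
The decoder selects the first pair $(I,\ell')$ for which $u_I(y-At_{\ell'})\in Z_I$. For $\nu$-a.e.\ such $x$, some pair with $\ell'=\ell$ passes this test.

Suppose that $\ell'_j\ne\ell_j$ for some $j\notin I$. In the linear form $t\mapsto u_I(A(t_\ell-t_{\ell'}))$, the coefficient of $t_{\ell_j}$ is $\det(A_I,A\sigma)$ for a non-zero $\sigma\in\{-1,0,1\}^m$ vanishing on $I$. The form is thus non-zero, and for each $x$ the pair passes only for a null set of $t$. By Fubini's theorem, for a.a.\ $t$ and $\nu$-a.e.\ such $x$, the selected pair has $\ell'=\ell$ outside $I$.

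The decoder then knows the entries outside $I$ to within $\kappa$. Since $A_I$ is one-to-one and $1/2\le\varphi_t'\le3/2$, it can solve for the others and obtain $x$ to within $C\kappa$, where $C$ depends only on $A$. Hence $\Delta_\nu(A\varphi_t)\le(C+m)\kappa$ for arbitrarily small $t$. Lemma \ref{le:Delta} and Baire's theorem prove the first assertion.

\emph{The rate.} Choose one admissible matrix of each size. The law of large numbers gives $R^*(\varphi_\#\mu,\varepsilon)\le\rho$ for generic $\varphi$; for $\rho=1$ this is trivial. The reverse inequality holds for every source, by the argument used for mixtures in \cite{wv10}. Condition on the positions and values of the entries in $S$. If more than $n$ entries remain, they have a joint density, and the corresponding columns of the matrix have a non-zero kernel vector. The set where decoding succeeds meets each line parallel to that vector at most once, so it is null. Thus $e_n(\rx)\ge\Prob[\mathsf b>n]$ and $R^*\ge\rho$. Finally, $\varphi$ does not change $\rho$. \qed

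\section{Proof of Theorem \ref{th:tree}}\label{app:tree}

We take for $\mu_T$ a Riesz product with one block of frequencies for each node of $T$. Along a branch, the blocks align with a single measurement vector. Decoding uses weak limits of characters, a classical tool for Riesz products \cite{hmp86}.

\emph{Construction.} Number all finite sequences of natural numbers by $k=1,2,\dots$, each after its proper prefixes, and identify nodes with their numbers. Let $p(k)$ be the parent of $k$, with $p(1)=0$, and let $d(k)$ be its length. Let $e_j$ be the $j$-th unit sequence. Let $\omega_0,\omega_1,\dots$ list the sequences $e_j/l$, $j,l\in\N$, each infinitely often. Put
\[
N_0=100,\qquad \eta_k=N_{k-1}^{-2},\qquad N_k=N_{k-1}^{4k}.
\]
Define real sequences by $\beta_0=((i+3)!)_{i\ge1}$ and
\[
\alpha_k=\beta_{p(k)}+(\eta_k^i)_{i\ge1},\qquad \beta_k=\alpha_k+\omega_{d(k)}/N_k .
\]
Summing the increments gives $0\le\alpha_{k,i}-(i+3)!\le1$ and, for every proper descendant $l$ of $k$,
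\begin{equation}\label{eq:desc}
\|\alpha_l-\beta_k\|_\infty\le2N_k^{-2},\qquad\|\alpha_l-\alpha_k\|_\infty\le2N_k^{-1}.
\end{equation}
Block $k$ consists of the frequencies $\lambda_{k,i}=N_k\alpha_{k,i}$, $1\le i\le k$. Since $N_k\ge(k+4)!$, each frequency is at least four times the preceding one, and the frequencies in the first $k$ blocks sum to at most $N_k^2-1$. A signed sum of distinct frequencies with largest term $\lambda$ has modulus between $2\lambda/3$ and $4\lambda/3$.

Let $q$ be the probability density proportional to $x^{-4}\sin^4(x/4)$. Its Fourier transform is supported in $[-1,1]$. Set
\[
q_k(x)=q(x)\prod_{l\in T,\ l\le k}\ \prod_{i\le l}(1+\cos\lambda_{l,i}x).
\]
Expanding the product shows that $q_k$ is a probability density. It also shows that the characteristic function of $q_k$ at $\xi$ is unaffected by the factors with $2\lambda_{l,i}/3>|\xi|+1$. By L\'evy's continuity theorem, $q_k\Leb^1$ converges weakly to a probability measure $\mu_T$, which depends continuously on $T$. For fixed $\xi$ and every sufficiently large frequency $\lambda$ occurring in the product, the same expansion gives
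\begin{equation}\label{eq:half}
\widehat{\mu_T}(\lambda+\xi)=\tfrac12\widehat{\mu_T}(\xi),
\end{equation}
because only signed sums with leading term $-\lambda$ contribute.

\emph{Proof of (i).} Let $k\to\infty$ along an infinite branch, and truncate all sequences to their first $m$ entries. By \eqref{eq:desc}, $\alpha_k$ converges to a vector $a$ with
\[
N_ka=\lambda_k+\omega_{d(k)}+O(1/N_k).
\]
Exponentials span a dense subspace of $L^2(\mu_T^{\otimes m})$. Hence \eqref{eq:half} implies that $e^{\iu\lambda_k\cdot x}\to2^{-m}$ weakly in this space. For $j\le m$, along the subsequence with $\omega_{d(k)}=e_j/l$ we obtain
\[
e^{\iu N_ka\cdot x}\to2^{-m}e^{\iu x_j/l}\quad\text{weakly}.
\]
The Borel functions of $a\cdot x$ form a closed, hence weakly closed, subspace. So $x_j=\lim_{l\to\infty}l\sin(x_j/l)$ agrees a.e.\ with a Borel function of $a\cdot x$, and $A=a\tp$ is lossless.

\emph{Proof of (ii).} Let $n<m$, $A\in\R^{n\times m}$, and $w\in\ker A$ with $\|w\|_1=1$. Let $W\subseteq[-1,1]$ be the finite set of numbers $\sigma\cdot w$ with $\sigma\in\{-1,0,1\}^m$. Call $k\in T$ \emph{resonant} if
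\begin{equation}\label{eq:res}
|c\cdot\alpha_k|<N_k^{-3/4}
\end{equation}
for some non-zero $c\in W^k$, extended by zeros. We first show that only finitely many nodes are resonant.

If $c_i$ is the last non-zero entry of $c$, then $|c\cdot\alpha_k|\ge|c_i|(i+3)!-2(i+2)!$. So \eqref{eq:res} forces $i\le i_0$, where $i_0$ depends only on $W$. If there were infinitely many resonant nodes, infinitely many would therefore share the same $c$. Their prefixes form an infinite subtree of $T$ without an infinite branch. By K\"onig's lemma, some node $p$ has infinitely many children $k$ in this subtree. For these, \eqref{eq:desc} and \eqref{eq:res} give
\[
|c\cdot\alpha_k|\le(1+2i_0)N_k^{-3/4}=(1+2i_0)\eta_k^{3k/2}.
\]
But $c\cdot\alpha_k=c\cdot\beta_p+\sum_{i\le i_0}c_i\eta_k^i$ is a fixed non-zero polynomial evaluated at $\eta_k\to0$. This is a contradiction.

Now let $K$ be a compact set on which a decoder succeeds. It meets each line parallel to $w$ at most once. By compactness and Tietze's theorem, $K\subseteq\{z+s(z)w:z\perp w\}$ for a continuous function $s$. Fix $k\ge4$ beyond all resonant nodes, and let $p_l$ denote the density $q_l^{\otimes m}$. For $z\perp w$ and $\tau\in\R$, define
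\[
G(z+\tau w)=\left(\frac{\sin (N_k^3(\tau-s(z)))}{N_k^3(\tau-s(z))}\right)^2 .
\]
This function is bounded and continuous, and equals one on $K$.

Fix $z$ and $l>k$, and regard $G$, $p_k$, and $p_l$ as functions of $\tau$. Then $p_l=p_kQ$, where $Q\ge0$ is a trigonometric polynomial. Its frequencies have the form $\sum_jN_j\,c^{(j)}\cdot\alpha_j$, with $j\in T$, $k<j\le l$, and $c^{(j)}\in W^j$. If $j$ is the largest index with $c^{(j)}\ne0$, then, as $j$ is not resonant, the frequency has modulus at least
\[
N_j^{1/4}-N_{j-1}^2=N_{j-1}^{j}-N_{j-1}^2\ge N_k^4 .
\]
The integrable functions $p_k$ and $Gp_k$ have bandwidths at most $N_k^2$ and $N_k^2+2N_k^3<N_k^4$, respectively. Only the constant term $Q_0\ge0$ of $Q$ therefore contributes to their integrals against $Q$. Fourier inversion gives $\sup_\tau p_k\le\pi^{-1}N_k^2\int p_k\,d\tau$, and $\int G\,d\tau=\pi N_k^{-3}$. Hence
\begin{align*}
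\int Gp_l\,d\tau&=Q_0\int Gp_k\,d\tau\\
&\le\frac{Q_0}{N_k}\int p_k\,d\tau=\frac1{N_k}\int p_l\,d\tau .
\end{align*}
Integrating over $z$ and letting $l\to\infty$ yields $\mu_T^{\otimes m}(K)\le1/N_k$. As $k$ can be arbitrarily large, $K$ has measure zero. By inner regularity, every decoder fails a.s. \qed

\end{document}
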